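\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{problem}{Lifting Problem}
\theoremstyle{definition}
\newtheorem{npar}[thm]{}
\newtheorem{exmp}[thm]{Example}
\DeclareMathOperator{\her}{her}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Prim}{Prim}
\newcommand{\K}{\mathbb K}
\newcommand{\U}{\mathcal U}
\newcommand{\HH}{\mathcal H}
\newcommand{\bA}{\mathfrak A}
\newcommand{\bX}{\mathfrak X}

\title{Compact group actions on semiprojective subhomogeneous $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine which actions of compact groups on separable subhomogeneous $C^*$-algebras are equivariantly semiprojective. The answer does not depend on the action: it is necessary and sufficient that the algebra be semiprojective. In particular, if a compact group acts on a compact metric space $X$, then $C(X)$ is equivariantly semiprojective exactly when $X$ is an absolute neighbourhood retract of dimension at most one. We first solve the lifting problem for algebras built from finitely many edges, and then reduce the general case to that one by an invariant parallel transport. An action of the circle on the Toeplitz algebra shows that subhomogeneity cannot be dropped.
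\end{abstract}

\tableofcontents

\section*{Introduction}

Two small examples show what this paper is about. Let the circle group act on a unital $C^*$-algebra $C$, let $J_1\subset J_2\subset\dotsb$ be invariant ideals, and let $J$ be the closure of their union. Suppose $u\in C/J$ is a unitary on which each $z$ acts as multiplication by $z$. Lift $u$ to any element of $C$ and take its first Fourier coefficient. The result transforms correctly, it is invertible in $C/J_n$ for large $n$, and its polar part is a unitary of the same kind as $u$. Thus equivariant homomorphisms out of $C(S^1)$ can be lifted by an average followed by a polar decomposition. Now replace the circle by a graph with two vertices and three edges joining them, and let $\mathbb Z/3$ permute the edges. A homomorphism out of the function algebra involves three mutually orthogonal elements. The usual way of lifting these treats them one after another, which breaks the symmetry. Averaging restores the symmetry but destroys the orthogonality.

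Let $G$ be a compact group, and call a $C^*$-algebra with a continuous action of $G$ a \emph{$G$-algebra}. Following Phillips \cite{Ph,PST}, a $G$-algebra $A$ is \emph{equivariantly semiprojective} if, for every $G$-algebra $C$ and all invariant ideals $J_1\subset J_2\subset\dotsb$ with $J=\overline{\bigcup J_n}$, every equivariant homomorphism $A\to C/J$ lifts to an equivariant homomorphism $A\to C/J_n$ for some $n$. For the trivial group this is Blackadar's semiprojectivity \cite{Bl}. An algebra is \emph{subhomogeneous} if its irreducible representations have bounded finite dimension. We study the following question.

\begin{problem}
Let a compact group act on a separable subhomogeneous $C^*$-algebra $A$, for instance a commutative one. When is $A$ equivariantly semiprojective?
\end{problem}

Without a group the answer is known. Eilers, Loring and Pedersen \cite{ELP} proved that one-dimensional noncommutative CW complexes are semiprojective. S\o rensen and Thiel \cite{ST} proved Blackadar's conjecture that $C(X)$ is semiprojective exactly when $X$ is an absolute neighbourhood retract (ANR) of dimension at most one. Enders \cite{En} then characterized all the semiprojective subhomogeneous algebras. With a group, Phillips \cite{Ph} treated arbitrary actions on finite-dimensional algebras and quasi-free actions on Cuntz algebras. Phillips, S\o rensen and Thiel \cite{PST} showed that equivariant semiprojectivity implies ordinary semiprojectivity. To our knowledge the problem above has remained open even for finite groups acting on finite graphs. We shall prove that \emph{$A$ is equivariantly semiprojective if and only if it is semiprojective} (Theorem~\ref{main}).

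The proof has two parts. The first, in \S\ref{s:star} and \S\ref{s:cell}, is analytic. We move the homomorphism into a matrix algebra over $C$, where the finite-dimensional fibres of $A$ act exactly and one can average over their unitary groups together with $G$. A polar decomposition then brings us back to $C$. Near a vertex this works without any smallness assumption, because the average can be pushed below the operator we started from (Lemma~\ref{minor}). The second part, in \S\ref{s:trans} and \S\ref{s:finite}, is geometric, and brings an arbitrary action into a form to which the first part applies. The main theorem and its consequences are in \S\ref{s:ex}.

Several ingredients have precedents. Proposition~\ref{star} is an equivariant form of the lifting theorems for cones of Loring and Pedersen \cite{LP}. The inequality used in Lemma~\ref{minor} is of Pimsner--Popa type \cite{PP}. Correcting a projection inside the commutant of a dilation, as in Lemma~\ref{wall}, goes back to Christensen \cite{Ch}. The scheme of exhausting a one-dimensional space by attaching arcs comes from \cite{CD,ST,En}.

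From now on $G$ is a compact group. Unless we say otherwise, subalgebras, ideals and submodules are closed and invariant, and homomorphisms are equivariant. We write $\her(\,\cdot\,)$ for the hereditary subalgebra generated by an element or a set, and $\U(E)$ for the unitary group of $E$. In a lifting problem we put $B=C/J$, and a bar denotes reduction modulo $J$. The words ``for large $n$'' mean that we replace $C$ by some $C/J_n$. A unital $G$-algebra is \emph{liftable} if every unital lifting problem for it has a unital solution. If the unitization $A^+$ is liftable, then $A$ is equivariantly semiprojective, since a lift of $A^+\to C^+/J$ carries $A$ into $C/J_n$.

\section{Star algebras}\label{s:star}

\begin{npar}\label{avg}
If a compact group $\Gamma$ acts continuously on two Banach spaces, then fixed vectors lift to fixed vectors along any equivariant bounded surjection: average a preimage. In a lifting problem we therefore have $(C/J)^\Gamma=C^\Gamma/J^\Gamma$, and $\bigcup J_n^\Gamma$ is dense in $J^\Gamma$. Besides $G$ we shall use the groups $\U(E)\rtimes G$, where $E$ is a finite-dimensional $G$-algebra. An operator is fixed by this group when it is $G$-invariant and commutes with $E$.

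Hilbert modules will carry compatible actions of $G$. We write $\K(\HH)$ for the compact operators, which are spanned by the $\theta_{x,y}=x\langle y,\cdot\,\rangle$, and we use the following standard facts \cite{La}. An isometry $\Xi$, adjointable or not, induces an embedding $\Xi_*$ of compact operators, $\theta_{x,y}\mapsto\theta_{\Xi x,\Xi y}$. For $b\geq0$ in $B$ one has $\K(\overline{bB})=\her(b)$. The map $\K(\HH)\to\K(\HH/\HH J)$ is onto with kernel $\K(\HH J)$, and $\bigcup\K(\HH J_n)$ is dense in that kernel. For a submodule $W\subset\HH$, the quotient $W/WJ$ is the image of $W$ in $\HH/\HH J$.
\end{npar}

\begin{npar}\label{xi}
Let $E=\bigoplus_kM_{n_k}$ be a finite-dimensional $G$-algebra, with matrix units $e^k_{ij}$. Let $\ell^2E$ be $E$ with the inner product for which the matrix units are orthonormal. The group $G$ acts unitarily on it, and $E$ acts by left multiplication. Suppose $H\subset B$ is a right ideal on which $E$ acts unitally and equivariantly by adjointable operators. Put
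\[
\Xi\colon H\to\ell^2E\otimes B,\qquad \Xi(x)=\sum_kn_k^{-1/2}\sum_{i,j}e^k_{ij}\otimes e^k_{ji}x .
\]
Then \emph{$\Xi$ is an equivariant $E$-linear isometry}. Indeed, the tensor $\sum_{i,j}e^k_{ij}\otimes e^k_{ji}$ does not depend on the choice of matrix units, it satisfies $\sum ee^k_{ij}\otimes e^k_{ji}=\sum e^k_{ij}\otimes e^k_{ji}e$, and $\sum_kn_k^{-1}\sum_{i,j}e^k_{ij}e^k_{ji}=1$. The target of $\Xi$ lifts, together with its action of $E$, to the module $\ell^2E\otimes C$.
\end{npar}

\begin{lem}\label{minor}
Let $M$ be a unital $G$-algebra with an ideal $J$ and a unital homomorphism $E\to M$, where $E$ is finite-dimensional. Let $p\in M^G$ be positive, and suppose that $\bar p$ commutes with $E$. Then there is a positive $y\in M^G$ which commutes with $E$ and satisfies $\bar y=\bar p$ and $y^3\leq ypy$.
\end{lem}

\begin{proof}
Let $\mathbb E(x)=\int_{\U(E)}uxu^*\,du$. This map commutes with $G$. The signed permutation matrices in the blocks of $E$ form a finite group $\Lambda$ which spans $E$. The average of $x$ over $\Lambda$ therefore commutes with $E$, and so equals $\mathbb E(x)$. Hence $x\leq|\Lambda|\,\mathbb E(x)$ for $x\geq0$. Put
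\[
y_0=\mathbb E(p)-|\Lambda|\,\mathbb E\bigl((\mathbb E(p)-p)_+\bigr).
\]
Then $y_0$ is invariant, commutes with $E$, and satisfies $y_0\leq p$. Since $\mathbb E(p)-p\in J$, it lifts $\bar p$. Take $y=(y_0)_+$. Then $ypy\geq yy_0y=y^3$.
\end{proof}

Let $\beta\colon V\to E$ be a unital homomorphism of finite-dimensional $G$-algebras. Its \emph{star algebra} is
\[
S(\beta)=\{(v,f)\in V\oplus C([0,1],E):f(0)=\beta(v)\},
\]
where $G$ acts trivially on the interval. We regard $V$ as the subalgebra of pairs with $f$ constant.

\begin{prop}\label{star}
Let $M$ be a unital $G$-algebra with an ideal $J$. Let $\varphi\colon S(\beta)\to M/J$ and $\iota\colon V\to M$ be unital homomorphisms such that $\iota$ lifts $\varphi|V$. Then $\varphi$ has a lift $S(\beta)\to M$ which extends $\iota$.
\end{prop}

\begin{proof}
Put $B=M/J$ and $h=\varphi(0,t\,1_E)$, where $t$ is the coordinate on $[0,1]$. The ideal $C_0((0,1],E)$ acts nondegenerately on $H=\overline{hB}$, so $E$ acts on $H$. Let $\Xi$ be as in \ref{xi} and put $\bar\xi=\Xi(h^{1/2})$. This vector is invariant and satisfies $\beta(v)\bar\xi=\bar\xi\varphi(v)$. By averaging over $\U(V)\rtimes G$ we lift it to an invariant $\xi\in\ell^2E\otimes M$ with $\beta(v)\xi=\xi\iota(v)$.

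Regard $\xi$ as a column, and put $p=\xi\xi^*\in\End(\ell^2E)\otimes M$. Its reduction $\bar p=\Xi_*(h)$ commutes with $E$. Let $y$ be given by Lemma~\ref{minor}, and put $\eta=y\xi$. Then
\[
y^3\leq\eta\eta^*\leq\|p\|\,y^2,
\]
so $\her(\eta\eta^*)=\her(y)$. Conjugation by the polar part of $\eta$ is therefore an isomorphism
\[
\Theta\colon\her(y)\to\her(\eta^*\eta)\subset M,\qquad
\Theta\bigl((\eta\eta^*)^{1/2}z(\eta\eta^*)^{1/2}\bigr)=\eta^*z\eta .
\]
The displayed formula determines $\Theta$. It shows that $\Theta$ is equivariant. It also shows that $\Theta(\beta(v)z)=\iota(v)\Theta(z)$, because $\beta(v)\eta=\eta\iota(v)$.

Since $y$ commutes with $E$, we get a homomorphism
\[
\kappa\colon C_0((0,1],E)\to M,\qquad \kappa(g\otimes e)=\Theta\bigl(g(\min(y,1))\,e\bigr),
\]
and $\kappa(\beta(v)f)=\iota(v)\kappa(f)$. So $(v,f)\mapsto\iota(v)+\kappa(f-\beta(v))$ is a homomorphism extending $\iota$. Modulo $J$ we have $\bar y=\Xi_*(h)$ and $\bar\eta=\Xi(h^{3/2})$, and so $\Theta$ reduces to the inverse of $\Xi_*$. As $g(\bar y)e=\Xi_*(\varphi(g\otimes e))$, the map $\kappa$ lifts the restriction of $\varphi$.
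\end{proof}

The proposition can be applied inside a larger algebra, to improve a partial lift in a region that looks like a star.

\begin{prop}\label{local}
Let $A'\subset A$ be a unital inclusion of $G$-algebras, and let $I,K$ be ideals of $A$. Assume that
\begin{enumerate}
\item[\rm(a)] $IK=0$, $K\subset A'$, $A=A'+I$, and $I\cap A'$ contains an approximate unit for $I$;
\item[\rm(b)] $A/K$ is a star algebra, whose subalgebra $V$ is contained in $A'/K$.
\end{enumerate}
Let $\varphi\colon A\to C/J$ be unital, and let $\psi'\colon A'\to C$ be a unital lift of $\varphi|A'$. Then $\varphi$ has a lift $\psi\colon A\to C$ which agrees with $\psi'$ on the preimage of $V$ in $A$.
\end{prop}

\begin{proof}
Put $I'=I\cap A'$, $N_0=\her(\psi'(I'))$ and $D=\psi'(A')+N_0$. Then $D$ is a subalgebra of $C$ having $N_0$ as an ideal. By (a), the image of $N_0$ in $C/J$ contains $\varphi(I)$. Put $N=N_0\cap J$, so that $D/N$ embeds in $C/J\oplus D/N_0$. Consider the homomorphism into this sum whose components are $\varphi$ and
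\[
A\to A/I=A'/I'\xrightarrow{\ \psi'\ }D/N_0 .
\]
It carries both $A'$ and $I$ into $D/N$. So it is a homomorphism $\Phi\colon A\to D/N$, and it agrees with $\psi'$ modulo $N$ on $A'$.

The subalgebra $L=\psi'(K)$ is an ideal of $D$, and $LN_0=0$. The map $\Phi$ induces $A/K\to D/(L+N)$, and $\psi'$ induces a lift $V\to D/L$ of its restriction to $V$. Proposition~\ref{star} extends this lift to $\Psi\colon A/K\to D/L$. Since $L\cap N=0$, the algebra $D$ is the fibre product of $D/L$ and $D/N$ over $D/(L+N)$. Hence $\Psi$ and $\Phi$ define $\psi\colon A\to D$, which lifts $\varphi$ because $N\subset J$. On the preimage of $V$, both components of $\psi$ agree with those of $\psi'$.
\end{proof}

\section{Cellular algebras}\label{s:cell}

\begin{npar}
A $G$-algebra is \emph{cellular} if it can be presented as
\[
A=\{(v,f)\in V\oplus C([0,1],E):f(0)=\beta_0(v),\ f(1)=\beta_1(v)\}.
\]
Here $\beta_0,\beta_1\colon V\to E$ are unital homomorphisms of finite-dimensional $G$-algebras, $E$ may be zero, and $G$ acts trivially on the interval. For $0<\delta<1/2$, let $A_\delta$ consist of the pairs with $f$ constant on $[0,\delta]$ and on $[1-\delta,1]$. The union of the $A_\delta$ is dense. A scalar function with equal values at $0$ and $1$ will be regarded as an invariant central element of $A$.
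\end{npar}

\begin{lem}\label{wall}
Let $A$ be cellular and let $\varphi\colon A\to C/J$ be a unital lifting problem. Then $\varphi|A_\delta$ has a unital lift for large $n$.
\end{lem}

\begin{proof}
Choose continuous $c,s\geq0$ on $[0,1]$ with $c^2+s^2=1$, $s(0)=s(1)=0$, and $c=0$ on $[\delta,1-\delta]$. Put
\[
H_V=\overline{\varphi(c)B},\qquad H_E=\overline{\varphi(C_0(0,1))B}.
\]
An element $(0,f)$ of $A_\delta$ annihilates $c$, so $A_\delta$ acts on $H_V$ through its quotient $V$. The action of $A$ on $H_E$ comes from an action of $C([0,1],E)$. Let $\Xi_V$ and $\Xi_E$ be the corresponding isometries of \ref{xi}.

\emph{A module over the edges.} The algebra $C_0(0,1)$ acts on $H_E$ by invariant compact operators which commute with $E$. Applying $(\Xi_E)_*$, we get a homomorphism from $C_0(0,1)$ to the algebra of fixed points of $\U(E)\rtimes G$ in $\End(\ell^2E)\otimes B$. Now $C_0(0,1)$ is semiprojective, since unitaries lift by polar decomposition. By \ref{avg}, this homomorphism lifts for large $n$ to a homomorphism $\tau$ into the fixed points in $\End(\ell^2E)\otimes C$. Put
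\[
W=\overline{\tau(C_0(0,1))(\ell^2E\otimes C)} .
\]
The algebra $C([0,1],E)$ acts on $W$, and $C_0(0,1)$ acts by compact operators. Moreover $\Xi_E$ identifies $H_E$ with $W/WJ$, compatibly with these actions.

\emph{A projection in the commutant.} Let $(v,f)\in A$ act as $v\oplus f$ on $\HH=(\ell^2V\otimes C)\oplus W$. In $\bar\HH=(\ell^2V\otimes B)\oplus H_E$ consider the invariant vector
\[
\bar\xi=(\xi_0,\xi_1)=\bigl(\Xi_V\varphi(c),\ \varphi(s)\bigr).
\]
It satisfies $\langle\bar\xi,\bar\xi\rangle=1$ and $a\bar\xi=\bar\xi\varphi(a)$ for $a\in A_\delta$. So $\bar Q=\theta_{\bar\xi,\bar\xi}$ is an invariant projection commuting with $A_\delta$.

On the submodule $\HH_0=(\ell^2V\otimes C)\oplus\overline{cW}$, the algebra $A_\delta$ acts through $V$. We claim that $\bar k=\bar Q-(0\oplus s^2)$ lies in $\K(\bar\HH_0)$. Indeed, $\theta_{\xi_1,\xi_1}=s^2$, the vector $\xi_0$ lies in $\bar\HH_0$, and
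\[
\theta_{\xi_1,\xi_0}=\theta_{\varphi(sc^{1/2}),\,\Xi_V\varphi(c^{1/2})}\in\K(\bar\HH_0).
\]
The operator $\bar k$ is invariant and commutes with $V$. By averaging over $\U(V)\rtimes G$ we lift it to a self-adjoint $k\in\K(\HH_0)$ with the same two properties. As an operator on $\HH$, it commutes with $A_\delta$. Thus $Q=k+(0\oplus s^2)$ is an invariant self-adjoint compact lift of $\bar Q$ commuting with $A_\delta$. For large $n$ we have $\|Q^2-Q\|<1/4$, and functional calculus lets us assume that $Q$ is a projection.

\emph{Return to $C$.} Lift $\bar\xi$ to an invariant vector $\xi\in Q\HH$. For large $n$ the element $\langle\xi,\xi\rangle$ is invertible, and we normalize $\xi$ so that $\langle\xi,\xi\rangle=1$. Then $Q-\theta_{\xi,\xi}$ is a projection in $\K(\HH J)$, so it vanishes for large $n$. Put $\psi(a)=\langle\xi,a\xi\rangle$. For $a\in A_\delta$ we have $a\xi=Qa\xi=\xi\psi(a)$. Hence $\psi$ is a unital homomorphism on $A_\delta$, and it lifts $\varphi$ there.
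\end{proof}

\begin{prop}\label{cell}
Every cellular $G$-algebra is liftable.
\end{prop}

\begin{proof}
Lift the restriction to $A'=A_{1/4}$ by Lemma~\ref{wall}. Let $I$ consist of the pairs with $f=0$ on $[\frac13,\frac23]$, and $K$ of the pairs with $v=0$ and $f=0$ outside that interval. Then $A/K$ is the star algebra of $(\beta_0,\beta_1)\colon V\to E\oplus E$. Scalar functions in $A'$ provide an approximate unit for $I$. So Proposition~\ref{local} applies.
\end{proof}

The case $E=0$ is Phillips's theorem that finite-dimensional $G$-algebras are liftable \cite{Ph}.

\begin{npar}\label{free}
Let $A$ be cellular, with a chosen presentation, and let $\beta'\colon V\to E'$ be a unital homomorphism into another finite-dimensional $G$-algebra. Put
\[
A^\sharp=\{(v,f,f')\in A\oplus C([0,1],E'):f'(0)=\beta'(v)\},
\]
and embed $A$ in $A^\sharp$ by taking $f'$ constant. We say that $A^\sharp$ is obtained from $A$ by \emph{attaching free edges}.
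\end{npar}

\begin{prop}\label{limit}
Let $A$ be the closure of an increasing union of unital cellular subalgebras $A^0\subset A^1\subset\dotsb$. Suppose that each $A^{k+1}$ is obtained by attaching free edges to some cellular presentation of $A^k$. Then $A$ is liftable.
\end{prop}

\begin{proof}
Given $\varphi\colon A\to C/J$, Proposition~\ref{cell} provides a lift $\psi_0$ of $\varphi|A^0$ for large $n$. We shall not change $n$ again. Suppose that $\psi_k$ lifts $\varphi|A^k$, and fix $\delta$. In $A^{k+1}$, let $I$ consist of the triples with $f=0$ on $[\delta,1-\delta]$. Let $K$ consist of those with $v=0$, $f'=0$, and $f=0$ outside that interval. Then $A^{k+1}/K$ is the star algebra of $V\to E\oplus E\oplus E'$. Proposition~\ref{local}, with $A'=A^k$, gives a lift $\psi_{k+1}$ of $\varphi|A^{k+1}$ which agrees with $\psi_k$ on $(A^k)_\delta$.

Fix a dense sequence in each $A^j$. At step $k$, choose $\delta$ so small that the first $k$ terms of the sequences for $A^0,\dots,A^k$ lie within $2^{-k}$ of $(A^k)_\delta$. On these elements $\psi_{k+1}$ and $\psi_k$ differ by at most $2^{1-k}$. So the $\psi_k$ converge pointwise on $\bigcup A^j$, and the limit extends to a lift of $\varphi$.
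\end{proof}

\begin{lem}\label{sum}
Let $G$ permute central projections $p_1,\dots,p_r\in A$ with sum $1$. If each $Ap_i$ is liftable for the stabilizer of $p_i$, then $A$ is liftable.
\end{lem}

\begin{proof}
Lift the finite-dimensional algebra spanned by the $p_i$, obtaining projections $q_i$. For one index $i$ in each orbit, lift $Ap_i$ into the corner cut out by $q_i$, equivariantly for the stabilizer. Define the lift on the other summands by translation.
\end{proof}

\section{The transitive case}\label{s:trans}

A group which rotates a circle continuously preserves no set of vertices, so this case needs its own argument.

\begin{prop}\label{circle}
Let $A$ be the section algebra of a locally trivial bundle $\bA$ of matrix algebras $M_d$ over a circle $X$. Suppose that $G$ acts on $A$ and that its image in the homeomorphism group of $X$ is infinite. Then $A$ is liftable.
\end{prop}

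\begin{proof}
Replacing $C$ by its fixed points under the kernel of the action on $A$, we may assume that $G$ acts faithfully.

\emph{A normal circle subgroup.} Averaging arc length gives an invariant metric on $X$. So the image of $G$ is an infinite closed subgroup of $O(2)$, and contains $SO(2)$. Let $G_1$ be the kernel of the action on $X$. If a closed subgroup of $G_1$ acts trivially on one fibre, it acts trivially on the nearby fibres, since $\operatorname{Aut}(M_d)$ has no small subgroups. So for $g\in G_1$ the set of points over which $g$ acts trivially is open and closed. Hence $G_1$ embeds in $\operatorname{Aut}(M_d)$, and $G$ is a Lie group.

The connected centre $Z$ of its identity component acts on $X$ by a nontrivial character $\chi$, and conjugation by $G$ sends $\chi$ to $\chi^{\pm1}$. Choose a $G$-invariant rational inner product on the lattice $\pi_1(Z)$. The line dual to $\chi$ defines a normal circle subgroup $T\subset G$, which is transitive on $X$.

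\emph{Generators and relations.} Let $m$ be the order of the stabilizer of a point in $T$, and put $\zeta=e^{2\pi i/m}$. As a $T$-algebra,
\[
A=\{f\in C(T,M_d):f(\zeta z)=wf(z)w^*\}
\]
for a unitary $w$ with $w^m=1$. Let $p_k$ be the spectral projection of $w$ at $\zeta^k$. In the periodic set $\{k\in\mathbb Z:p_k\neq0\}$, write $k'$ for the successor of $k$. Summing over one period, put
\[
F=A^T=\bigoplus_kp_kM_dp_k,\qquad \bX=\bigoplus_kz^{k'-k}p_{k'}M_dp_k .
\]
Then $\bX$ is an $F$-bimodule, and multiplication identifies both $\bX\otimes_F\bX^*$ and $\bX^*\otimes_F\bX$ with $F$. For each minimal central projection $p$ of $F$, the space $\bX p$ is the nonzero $T$-weight space of least positive weight in $Ap$. Likewise $\bX^*p$ is the one of greatest negative weight. So $G$ preserves $F$, and each element of $G$ either preserves $\bX$ or exchanges it with $\bX^*$.

Conjugation by $\sum_kz^kp_k$ identifies $A$ with $C(S^1,M_d)$, where the coordinate on $S^1$ is $u=z^m$. It carries $\bX$ to the cyclic block shifts whose blocks are constant, except for the corner block, which is $u$ times a constant. This gives a universal property. Suppose that $\iota$ is a unital homomorphism on $F$, and that $\sigma$ is an $F$-bimodule map on $\bX$ with
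\begin{equation}\label{rel}
\sigma(x)\sigma(y)^*=\iota(xy^*),\qquad\sigma(x)^*\sigma(y)=\iota(x^*y).
\end{equation}
Then $F$ and the constant blocks define a homomorphism on $M_d$, and the corner block defines a unitary commuting with its image. So $(\iota,\sigma)$ extends uniquely to $A$.

\emph{The lift.} For large $n$, lift $\varphi|F$ to a unital homomorphism $\iota$. Lift $\varphi$ linearly on $\bX\oplus\bX^*$, average over $(\U(F)\times\U(F))\rtimes G$, and symmetrize with respect to the adjoint. This gives an equivariant $*$-preserving $F$-bimodule lift $\tau$. By the two identifications with $F$ above, there are unique $a,b\geq0$ commuting with $\iota(F)$ such that
\[
\tau(x)\tau(y)^*=\iota(xy^*)a,\qquad\tau(x)^*\tau(y)=\iota(x^*y)b\qquad(x,y\in\bX).
\]
Choose $y_i\in\bX$ with $\sum y_i^*y_i=1$. Computing $\sum\tau(x)\tau(y_i)^*\tau(y_i)$ in two ways gives $a\tau(x)=\tau(x)b$. Since $\bar a=\bar b=1$, both elements are invertible for large $n$. Then
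\[
\sigma(x)=a^{-1/2}\tau(x)=\tau(x)b^{-1/2}
\]
satisfies \eqref{rel}. By uniqueness, an element of $G$ fixes $a$ and $b$ if it preserves $\bX$, and exchanges them otherwise. So the resulting lift of $\varphi$ is equivariant on $F$ and on $\bX$, and hence on $A$.
\end{proof}

\section{Invariant parallel transport}\label{s:finite}

\begin{npar}\label{thin}
Call a unital separable $G$-algebra $A$ \emph{thin} if it has an ideal $I$ of finite codimension of the following kind. The ideal $I$ is the algebra of sections vanishing at infinity of a locally trivial bundle $\bA$ of matrix algebras, of locally constant size, over a locally compact space $X$. The one-point compactification $X^+=X\cup\{\infty\}$ is an ANR of dimension at most one. The group $G$ then acts continuously on $X^+$ and on $\bA$.

Throughout this section $A$ is thin. Until Proposition~\ref{thinlift} we also assume that no component of $X^+$ is a circle on which its stabilizer acts with infinite image. Our aim is to exhibit $A$ as a limit of the kind considered in Proposition~\ref{limit}.
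\end{npar}

\begin{npar}\label{rho}
Put $V_\infty=A/I$, and write $a(\infty)$ for the class of $a\in A$. Exhaust $X$ by invariant, relatively compact open sets $O_n$, and let $J_n\subset I$ be the corresponding ideals. As $V_\infty$ is liftable, its identity map lifts to $A/J_n$ for some $n$. Evaluating on the closed set $U=X\smallsetminus O_n$, we get a continuous equivariant family of unital homomorphisms
\[
\rho_x\colon V_\infty\to\bA_x\qquad(x\in U).
\]
The elements of $A$ are exactly the pairs formed by $v\in V_\infty$ and a continuous section $a$ with $\|a(x)-\rho_x(v)\|\to0$ as $x\to\infty$. For a closed invariant set $Y\subset X^+$ containing $\infty$, let $A(Y)$ be the algebra of such pairs in which the section is defined only over $Y\smallsetminus\{\infty\}$.
\end{npar}

\begin{lem}\label{transport}
Let $Z$ be a locally compact metrizable $G$-space, and let $H\colon Z\times[0,1]\to X$ be an equivariant homotopy. There is a continuous equivariant family of isomorphisms $\bA_{H(z,0)}\to\bA_{H(z,1)}$. It can be chosen to be the identity whenever the path $H(z,\cdot)$ is constant, and to intertwine the maps $\rho$ whenever that path lies in $U$.
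\end{lem}

\begin{proof}
Over $X\times X$, consider the vector bundle of linear maps $\bA_{x'}\to\bA_x$, with its Hilbert--Schmidt metric. Over $U\times U$ the group $\U(V_\infty)$ acts on it by
\[
\ell\mapsto\Ad\rho_x(u)\circ\ell\circ\Ad\rho_{x'}(u)^{-1}.
\]
Extend the identity section from the diagonal of $U$ to $U\times U$, and average over $\U(V_\infty)$. Extend the result to $X\times X$ so that it is the identity on the whole diagonal, and average over $G$. Call this section $\ell$.

In each fibre the $*$-isomorphisms form a compact submanifold. On an invariant open neighbourhood $\Omega$ of the diagonal there is a unique $*$-isomorphism $\gamma(x,x')$ nearest to $\ell(x,x')$. The section $\gamma$ is continuous, and by uniqueness it has the symmetries of $\ell$. For $x,x'\in U$ it follows that
\[
\gamma(x,x')\rho_{x'}(u)=\lambda(u)\rho_x(u)
\]
for a character $\lambda$ of $\U(V_\infty)$. After shrinking $\Omega$ we have $|\lambda-1|<1$, and so $\lambda=1$.

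A partition of unity gives a continuous function $\varepsilon\colon Z\to(0,1]$ such that $(H(z,s),H(z,s'))\in\Omega$ for $|s-s'|\leq\varepsilon(z)$. Taking its minimum over each orbit, we make it invariant. Put $s_j=\min(j\varepsilon(z),1)$, and compose the maps $\gamma(H(z,s_{j+1}),H(z,s_j))$ for $j=0,1,2,\dots$. Locally in $z$, all but finitely many of them are the identity. The composite has the required properties.
\end{proof}

\begin{lem}\label{graph}
Let $Y\subset X^+$ be an invariant finite graph containing $\infty$, on which $G$ acts through a finite group. Then $A(Y)$ is cellular. Any given finite invariant subset of $Y$ may be included among the vertices.
\end{lem}

\begin{proof}
Triangulate $Y$ invariantly, with $\infty$ and the given points among the vertices. Subdivide so that no element of $G$ reverses an edge, and so that the edges ending at $\infty$ lie in $U\cup\{\infty\}$. The stabilizer of an edge then fixes it pointwise, so the edges can be parametrized by $[0,1]$ compatibly with $G$.

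Apply Lemma~\ref{transport} to the homotopy which contracts each edge, with $\infty$ removed, to its midpoint. This trivializes $\bA$ equivariantly along the edges, and makes $\rho$ constant along those ending at $\infty$. Let $E$ be the sum of the fibres at the midpoints, and let $V$ be the sum of $V_\infty$ and the fibres at the other vertices. The maps $\beta_0,\beta_1$ are given by the trivializations at the finite vertices, and by $\rho$ at $\infty$.
\end{proof}

\begin{npar}\label{conn}
Lemma~\ref{spines} of the appendix provides invariant finite graphs $\infty\in Y_0\subset Y_1\subset\dotsb$ in $X^+$, and equivariant retractions $r_k\colon X^+\to Y_k$ which converge uniformly to the identity. After discarding the first few terms, we may assume that $r_0^{-1}(O)\subset U\cup\{\infty\}$ for some neighbourhood $O$ of $\infty$ in $Y_0$.

The sets $\{x\in X:r_kx\neq\infty\}$ are open and closed in $X$, and they increase to $X$. Let $X_k$ be the set of points which first appear at stage $k$. The homotopy from $r_k$ to the identity preserves the fibres of $r_k$, and hence preserves $X_k$. Lemma~\ref{transport} yields isomorphisms $\vartheta_x\colon\bA_{r_kx}\to\bA_x$ for $x\in X_k$. For $x,x'\in X_k$ with $r_kx=r_kx'$, put
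\[
\Pi(x,x')=\vartheta_x\vartheta_{x'}^{-1}\colon\bA_{x'}\to\bA_x .
\]
This family is continuous and equivariant, and $\Pi(x,x')\Pi(x',x'')=\Pi(x,x'')$. It intertwines the maps $\rho$ when $r_0x\in O$, and in particular on all the $X_k$ with $k\geq1$. Let $A^m$ consist of those $a\in A$ for which
\begin{equation}\label{par}
a(x)=\begin{cases}\Pi(x,r_mx)\,a(r_mx)&\text{if }r_mx\neq\infty,\\ \rho_x(a(\infty))&\text{if }r_mx=\infty.\end{cases}
\end{equation}
The properties just listed show that $A^m$ is an invariant unital subalgebra and that $A^m\subset A^{m+1}$.
\end{npar}

\begin{lem}\label{normal}
Each $A^m$ is cellular, $A^{m+1}$ is obtained from $A^m$ by attaching free edges, and $\bigcup A^m$ is dense in $A$.
\end{lem}

\begin{proof}
Formula \eqref{par} extends any element of $A(Y_m)$ to a continuous section over $X$. The extension is asymptotic to $\rho(a(\infty))$, because $r_m$ is continuous at $\infty$ and $\Pi$ intertwines the maps $\rho$ near $\infty$. So restriction is an isomorphism $A^m\to A(Y_m)$, and $A^m$ is cellular by Lemma~\ref{graph}.

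The graph $Y_{m+1}$ is obtained from $Y_m$ by attaching finitely many arcs, each at one endpoint. Include the attaching points among the vertices of $Y_m$, and parametrize the arcs compatibly with $G$. Trivialize $\bA$ by $\Pi(\,\cdot\,,y)$ along an arc attached at $y\neq\infty$. Along an arc attached at $\infty$, use Lemma~\ref{transport} to trivialize it so that $\rho$ is constant. In these trivializations the elements of $A^m$ are exactly the elements of $A^{m+1}$ that are constant along the new arcs. This is the situation of \ref{free}.

Finally, let $a\in A$, and let $a_m\in A^m$ be the extension of $a|Y_m$. Fix $\varepsilon>0$. There is a neighbourhood of $\infty$ on which, for all large $m$, both $a$ and $a_m$ are within $\varepsilon$ of $\rho(a(\infty))$. The complement of such a neighbourhood lies in a compact subset of finitely many $X_k$. There $a_m\to a$ uniformly, because $\Pi(x,x')a(x')$ is continuous, equals $a(x)$ on the diagonal, and $r_m$ tends uniformly to the identity. Hence $\|a_m-a\|\to0$.
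\end{proof}

\begin{prop}\label{thinlift}
Every thin $G$-algebra is liftable.
\end{prop}

\begin{proof}
Consider the finitely many components of $X^+$ that are circles on which the stabilizer acts with infinite image. They do not contain the fixed point $\infty$, so they are compact and open in $X$. The corresponding ideals are unital, and hence are direct summands of $A$, permuted by $G$. Each is liftable for its stabilizer by Proposition~\ref{circle}. The complementary summand is liftable by Lemma~\ref{normal} and Proposition~\ref{limit}. Now apply Lemma~\ref{sum}.
\end{proof}

\section{The main theorem and examples}\label{s:ex}

\begin{thm}\label{main}
Let a compact group $G$ act continuously on a separable subhomogeneous $C^*$-algebra $A$. Then $A$ is equivariantly semiprojective if and only if it is semiprojective.
\end{thm}

\begin{proof}
If $A$ is semiprojective, then $A^+$ is thin by Lemma~\ref{enders}, and so it is liftable by Proposition~\ref{thinlift}.

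The converse is due to Phillips, S\o rensen and Thiel \cite{PST}, and we recall the argument. Let $\varphi\colon A\to C/J$ be a lifting problem without a group. Define $A\to C(G,C)/C(G,J)$ by sending $a$ to the function $g\mapsto\varphi(g^{-1}a)$. This map is equivariant for left translation. Lift it modulo some $C(G,J_n)$, and evaluate at the unit of $G$.
\end{proof}

The next two special cases do not depend on the theorem of Enders quoted in the appendix.

\begin{cor}
Let a compact group act on a compact metric space $X$. Then $C(X)$ is equivariantly semiprojective if and only if $X$ is an ANR of dimension at most one.
\end{cor}

\begin{proof}
If $X$ is such an ANR, then $C(X)^+$ is thin. Conversely, equivariant semiprojectivity implies semiprojectivity, which forces $X$ to be such an ANR by \cite[Theorem~1.2]{ST}.
\end{proof}

\begin{cor}
Every action of a compact group on a one-dimensional noncommutative CW complex, for instance on a dimension drop algebra, is equivariantly semiprojective.
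\end{cor}

\begin{proof}
The action is not assumed to preserve any cell structure. But the two conditions in \ref{enderscond} hold for such an algebra by inspection, and the proof of Lemma~\ref{enders} uses nothing else.
\end{proof}

The theorem also shows that an approximate symmetry of a homomorphism can be made exact.

\begin{cor}
Let $A$ be a separable, semiprojective, subhomogeneous $G$-algebra. For every finite set $F\subset A$ and every $\varepsilon>0$, there are a finite set $F'\subset A$ and $\delta>0$ with the following property. Let $\varphi$ be a not necessarily equivariant homomorphism from $A$ to any $G$-algebra, such that
\[
\|\varphi(ga)-g\varphi(a)\|<\delta\qquad(g\in G,\ a\in F').
\]
Then $\varphi$ is within $\varepsilon$ on $F$ of an equivariant homomorphism.
\end{cor}

\begin{proof}
Otherwise there are counterexamples $\varphi_k\colon A\to B_k$ with $\sup_g\|\varphi_k(ga)-g\varphi_k(a)\|\to0$ for every $a\in A$. Let $C\subset\prod B_k$ be the subalgebra on which $G$ acts continuously, and put $J_n=B_1\oplus\dots\oplus B_n$. Each sequence $(\varphi_k(a))_k$ lies in $C$, and these sequences define an equivariant homomorphism $A\to C/J$. A lift consists of equivariant homomorphisms $\psi_k$, for $k>n$, with $\|\psi_k(a)-\varphi_k(a)\|\to0$. This is a contradiction.
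\end{proof}

\begin{exmp}
\emph{The Toeplitz algebra, which is semiprojective \cite{Bl}, carries a circle action that is not equivariantly semiprojective.} Let $S$ be the unilateral shift on a Hilbert space $H'$. Let $H''$ have an orthonormal basis $e_1,e_2,\dots$. Let $z$ act trivially on $H'$, and by $z^k$ on $e_k$. Put
\[
A=C^*(S\oplus1)+\K(H'\oplus H'').
\]
The operators $S\oplus1$ and $S$ are essentially unitary, with essential spectrum the whole circle and index $-1$. By \cite{BDF} they are unitarily equivalent modulo compact operators. So $A$ is isomorphic to the Toeplitz algebra.

Let $A_n$ be generated by $S\oplus1$ and the compact operators on $H'\oplus\operatorname{span}(e_1,\dots,e_n)$. These subalgebras increase and have dense union, and all weights of the circle on $A_n$ lie in $[-n,n]$. Let $C$ be the algebra of convergent sequences $(a_n)$ with $a_n\in A_n$, and let $J_m$ consist of those that vanish for $n>m$. Then $C/J=A$. A lift of the identity would give equivariant homomorphisms $\psi_n\colon A\to A_n$, for large $n$, converging pointwise to the identity.

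Fix a rank one projection $p$ on $H'$. For every $k\geq1$ there is a partial isometry $v_k\in A$ of weight $k$ with $v_k^*v_k=p$. Since $\psi_n(v_{n+1})=0$, we get $\psi_n(p)=0$ for all such $n$. So no lift exists.
\end{exmp}

\appendix
\section{Auxiliary results}

\paragraph*{I.} We first recall the structure of a compact metrizable ANR $Z$ of dimension at most one; see \cite[\S51]{Ku} and \cite[\S4]{ST}. It has finitely many components. Each is a locally connected continuum containing only finitely many simple closed curves. Call a finite graph $Y\subset Z$, possibly with isolated points, a \emph{spine} if it contains all the simple closed curves and meets each component of $Z$ in a nonempty connected set. Every finite set lies in a spine.

Each $x\notin Y$ is joined to $Y$ by a unique arc which meets $Y$ only in its endpoint $r_Y(x)$. The interior points of this arc are cut points of their component. The map $r_Y$, extended by the identity on $Y$, is a continuous retraction, and it is constant on each component of $Z\smallsetminus Y$. A larger spine $Y'$ is obtained from $Y$ by attaching finitely many finite trees, and $r_Yr_{Y'}=r_Y$. For an increasing sequence of spines with dense union, the retractions converge uniformly to the identity.

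\begin{lem}\label{spines}
Let $G$ act on $Z$ and fix a point $\infty$. Assume that no component is a circle on which its stabilizer acts with infinite image. Then there are invariant spines $\infty\in Y_0\subset Y_1\subset\dotsb$, with dense union, such that:
\begin{enumerate}
\item[\rm(a)] $G$ acts on each $Y_k$ through a finite group;
\item[\rm(b)] $Y_{k+1}$ is obtained from $Y_k$ by attaching finitely many arcs, each at one endpoint, which are otherwise disjoint;
\item[\rm(c)] $r_k=r_{Y_k}$ is joined to the identity by an equivariant homotopy which preserves the fibres of $r_k$.
\end{enumerate}
\end{lem}

\begin{proof}
We claim that a cut point $z$ of a component $Z_0$ has finite orbit. Write $Z_0\smallsetminus\{z\}$ as a disjoint union of nonempty open sets $D$ and $D'$. For $g$ near the unit we have $gZ_0=Z_0$, $gD\cap D\neq\emptyset$ and $gD'\cap D'\neq\emptyset$. Suppose that $gz\neq z$, say $gz\in D$. The closed connected set $L=D'\cup\{z\}$ avoids $gz$ and meets $gD'$, so it lies in $gD'$. Hence $g^{-1}L\subset L$. The elements of $G$ which carry $L$ into itself form a closed subsemigroup of a compact group, and therefore a subgroup. So $gL\subset L$, which is false because $gz\notin L$. Thus the stabilizer of $z$ is open, and the claim follows.

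A component without cut points is a finite graph. So it is a point, or a circle, or it has a branch point. By the claim and the hypothesis, every component therefore contains a point with finite orbit. Choose a finite invariant set $\Sigma_0$ which contains $\infty$ and meets every component. For a finite invariant set $\Sigma\supset\Sigma_0$ there is a smallest spine $Y(\Sigma)$ containing $\Sigma$. It is the union of $\Sigma$, the simple closed curves, and all arcs with both ends in these sets. So it is invariant. Cut points are dense in $Z\smallsetminus Y(\Sigma_0)$. Adding their orbits one at a time, we get an increasing sequence of invariant spines with dense union.

On $Y(\Sigma)$, the group permutes the finite set formed by $\Sigma$, the endpoints and the branch points, and it permutes the complementary open arcs. A compact group of increasing homeomorphisms of an interval is trivial. This proves (a). To obtain (b), triangulate each spine invariantly, with the preceding one as a subcomplex. Then insert intermediate spines by adding, at each step, all the edges that touch what has been built so far.

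Parametrizing the arcs in (b) compatibly with $G$, we can contract them equivariantly to their attaching points. Composing with $r_{j+1}$ gives an equivariant homotopy from $r_j$ to $r_{j+1}$ within the fibres of $r_j$. Concatenate these for $j\geq k$ over time intervals accumulating at $1$. The diameters of the fibres of $r_j$ tend to zero, so the result extends continuously by the identity at time $1$. This proves (c).
\end{proof}

\paragraph*{II.} We now put the characterization of Enders into the form used above.

\begin{npar}\label{enderscond}
Let $A$ be separable and subhomogeneous. For each $d$, let $A[d]$ be the homogeneous subquotient of $A$ whose spectrum $\Prim_d(A)$ consists of the $d$-dimensional irreducible representations. It is the algebra of sections vanishing at infinity of a locally trivial $M_d$-bundle \cite{Fe}. The algebra $A$ acts on $A[d]$ by multipliers, which gives a map $\partial_d\colon A\to M(A[d])/A[d]$. By \cite[Theorem~5.1.2]{En}, $A$ is semiprojective if and only if, for every $d$:
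\begin{enumerate}
\item the one-point compactification of $\Prim_d(A)$ is an ANR of dimension at most one;
\item the image of $\partial_d$ is finite-dimensional.
\end{enumerate}
\end{npar}

\begin{lem}\label{enders}
If $A$ satisfies these two conditions, then $A^+$ is thin for every action of $G$ on $A$.
\end{lem}

\begin{proof}
The ideal $I=\bigcap_d\ker\partial_d$ of $A$ has finite codimension, and it is invariant under all automorphisms. By its definition, the multiplier actions give a homomorphism $I\to\bigoplus_dA[d]$. This is injective, because every irreducible representation of $A$ comes from some $A[d]$.

Only finitely many irreducible representations of $A$ vanish on $I$. Let $X$ be their complement in the topological disjoint union of the spaces $\Prim_d(A)$. The image of $I$ lies in the algebra of sections over $X$ which vanish at infinity. The evaluations at the points of $X$ remain irreducible and pairwise inequivalent on $I$. By the Stone--Weierstrass theorem for postliminal algebras \cite[11.1.6]{Di}, the image is that whole algebra.

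Finally, $X^+$ is obtained from the disjoint union of the one-point compactifications of the $\Prim_d(A)$ by identifying finitely many points. So it is an ANR of dimension at most one.
\end{proof}

\end{document}
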